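\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}[thm]{Conventions}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\D{\Delta}
\newcommand\G{\Gamma}
\newcommand\p{\partial}
\newcommand\pM{\pi_1(M)}
\newcommand\tr{\operatorname{tr}}

\begin{document}
\title{Planar Surfaces, Trees and Finite Dehn Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Culler, Shalen and Zhang proved that a reducible filling slope
and a finite filling slope of a one-cusped hyperbolic $3$-manifold are
at distance at most $2$, with equality possible in only one situation.
We give a short proof of their theorem, based on planar surfaces,
actions on trees and the roots of a trace polynomial. One more
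computation excludes the exceptional situation, and so reproves the
sharp bound $1$ of Boyer, Gordon and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $M$ is always a compact, connected, orientable
$3$-manifold with torus boundary whose interior has a complete
hyperbolic metric of finite volume. We write $M(\alpha)$ for its Dehn
filling along a slope $\alpha$, $\D(\alpha,\beta)$ for the geometric
intersection number of two slopes, and $L_p$ for any lens space with
fundamental group of order $p\geq2$.

A basic problem, surveyed in [Go], is to bound $\D(\alpha,\beta)$ when
neither filling is hyperbolic. Our purpose is to give a simpler proof
of the following theorem of Boyer, Culler, Shalen and Zhang.

\begin{thm}[{[BCSZ, Theorem 1.1]}]\label{main}
Let $M(\beta)$ be reducible and let $\pi_1(M(\alpha))$ be finite. Then
$\D(\alpha,\beta)\leq2$. Equality forces
$H_1(M)\cong\Z\oplus\Z/2$, $M(\beta)\cong L_2\#L_3$ and
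$\pi_1(M(\alpha))\cong O^*\times\Z/j$, where $O^*$ is the binary
octahedral group.
\end{thm}

The same method, with one additional page, gives the later improvement
of Boyer, Gordon and Zhang, which is sharp [BZ2, Example 7.8].

\begin{thm}[{[BGZ]}]\label{sharp}
Under the hypotheses of Theorem \ref{main}, $\D(\alpha,\beta)\leq1$.
\end{thm}

Before [BCSZ], the bound $5$ was known with some exceptions, and the
bound $1$ was known for cyclic fillings [BZ2]. The proof in [BCSZ]
uses the norm estimates of [BZ1] and [BZ3] for each type of finite
group, formulas for jumps in orders of vanishing on character
varieties, a table of the finite characters of $\Z/p*\Z/q$, and a
uniqueness theorem for essential surfaces which rests on a study of
tangles in lens spaces. The proof in [BGZ] starts from Theorem
\ref{main} and goes on to use an involution of $M$, the orbifold
theorem and Montesinos links. We use none of this. Apart from standard
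facts about surfaces and trees, our inputs are the five older results
stated in Section \ref{background}. The theorems of [BCSZ] on fillings
$M(\alpha)$ with infinite fundamental group are not considered here.

Suppose that $\D(\alpha,\beta)\geq2$. Three observations make the proof
short. First, every essential surface of slope $\beta$ is planar, so
its boundary curves have trivial product. This relation replaces the
uniqueness theorem, and a relation of the same kind proves Theorem
\ref{sharp}. Second, if $M(\beta)$ is a sum of lens spaces other than
$P^3\#P^3$, killing both slopes gives a finite generalized triangle
group, and it suffices to count the roots of its trace polynomial.
Third, the remaining cases need only one norm inequality, Proposition
\ref{normal}, which applies to both slopes.

Several of the techniques are borrowed. Trace polynomials come from
[BMS], their multiple roots were exploited in [HMT], and their
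relevance to reducible fillings is pointed out in [BZ2]. Proposition
\ref{planar} adapts the tubing argument of [CGLS, \S2.2]. Propositions
\ref{elliptic} and \ref{normal} are modelled on [CGLS, \S\S1.5--1.6]
and its extensions in [BZ1] and [BZ2]. Lemma \ref{jump} is a
first-order version of the root of unity argument of [CCGLS]. The
computation of $H_1(M)$ is essentially that of [BCSZ], and the parity
argument following it appears in [BGZ].

Section \ref{surfaces} contains the topology. Section \ref{reductions}
reduces the two theorems to three propositions, which are proved in
Sections \ref{count}, \ref{cyclic} and \ref{last}. The norm is treated
in Section \ref{norm}. Theorem \ref{main} does not depend on Section
\ref{last}.

\section{Notation and Background Results}\label{background}

We regard $H=H_1(\p M)=\pi_1(\p M)$ as a subgroup of $\pM$, often
written additively, and represent slopes by primitive elements of $H$.
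Two slopes are \emph{dual} if their distance is $1$. Surfaces are
orientable, and spheres do not count as incompressible. A connected,
properly embedded surface is \emph{essential} if it is incompressible
and not boundary-parallel. The slope of its boundary, if non-empty, is
a \emph{boundary slope}.

\begin{thm}[{[CGLS, Theorem 2.0.3]}]\label{cgls}
If $b_1(M)=1$ and $\mu$ is a boundary slope, then one of the following
holds.
\begin{enumerate}
\item $M(\mu)$ is Haken (in particular, irreducible).
\item $M(\mu)\cong L_p\#L_q$ for some $p,q\geq2$.
\item Some closed essential surface in $M$ is incompressible in
$M(\delta)$ whenever $\D(\delta,\mu)>1$.
\item $M$ fibres over $S^1$ with a planar fibre of slope $\mu$.
\end{enumerate}
\end{thm}

\begin{thm}[{[Wu, Theorem 1], [CGLS, Theorem 2.4.3]}]\label{wu}
Suppose that a closed, separating, essential surface in $M$ compresses
in $M(\alpha)$ and in $M(\beta)$, where $\D(\alpha,\beta)\geq2$. Then
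an embedded annulus joins it to a curve on $\p M$ whose slope is dual
to both $\alpha$ and $\beta$.
\end{thm}

\begin{thm}[{Handle addition; [Ja], [CGLS, Lemma 2.1.1]}]\label{handle}
Let $W$ be an irreducible $3$-manifold, $S\subset\p W$ a compressible
surface, and $J\subset S$ a simple closed curve such that $S-J$ is
incompressible. Attach a $2$-handle along $J$, and suppose that the
surface obtained from $S$ is not a sphere. Then the new manifold is
irreducible and the new surface is incompressible in it.
\end{thm}

The next statement is read off from the classical list of finite
$3$-manifold groups ([Mi], [Le]; see [BZ1] or [BZ3, pp.~93--94]). Our
type D comprises the types C, D and Q of those papers.

\begin{thm}\label{groups}
A finite fundamental group $\G$ of a closed orientable $3$-manifold has
a cyclic normal subgroup $C$ for which one of the following holds.
\begin{enumerate}
\item[(D)] Every element of $\G/C$ has order at most $2$.
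\item[(T)] $\G/C\cong A_4$, and $|H_1(\G)|$ is odd.
\item[(O)] $\G/C\cong S_4$, $\G\cong O^*\times\Z/j$ and $|H_1(\G)|=2j$,
with $j$ prime to $6$.
\item[(I)] $\G/C\cong A_5$, and $|H_1(\G)|$ is prime to $30$.
\end{enumerate}
In types {\rm T, O} and {\rm I}, $C$ is central and $H_1(\G)$ is cyclic.
\end{thm}

\begin{thm}[{Thurston; [CGLS, Proposition 1.1.1]}]\label{curve}
There is a faithful representation $\rho:\pM\to SL_2(\F)$, where $\F$
is the function field of a smooth complex projective curve, such that
for every non-zero $\gamma\in H$ we have
$\rho(\gamma)=\operatorname{diag}(\lambda_\gamma,\lambda_\gamma^{-1})$
with $\lambda_\gamma$ non-constant.
\end{thm}

The cited proposition says that a discrete faithful character lies on a
curve of characters on which no non-trivial peripheral element has
constant trace. To get the form above, take the tautological
representation of a curve of representations which lies over this curve
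and contains a discrete faithful one, and adjoin a peripheral
eigenvalue.

\section{Reducible Dehn Fillings and Planar Surfaces}\label{surfaces}

\begin{con}
From now on $M(\beta)$ is reducible, $\G=\pi_1(M(\alpha))$ is finite,
and $\D=\D(\alpha,\beta)\geq2$. The letter $\mu$ stands for either
$\alpha$ or $\beta$.
\end{con}

Since $\G$ is finite, $b_1(M)=1$, so closed surfaces in $M$ separate.
The reducing slope $\beta$ is a boundary slope, and alternatives (1)
and (3) of Theorem \ref{cgls} fail for it. Hence either
$M(\beta)\cong L_p\#L_q$, or $M$ has a planar fibre of slope $\beta$
and $M(\beta)\cong S^1\times S^2$. In particular, neither $M(\alpha)$
nor $M(\beta)$ contains a closed incompressible surface. Therefore
\emph{Theorem \ref{wu} applies to every closed essential surface in
$M$}. Also, all four alternatives of Theorem \ref{cgls} fail for
$\alpha$, so \emph{$\alpha$ is not a boundary slope}.

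\begin{prop}\label{planar}
Every essential surface of slope $\beta$ is planar.
\end{prop}

\begin{proof}
Otherwise choose a non-planar one, $F$, with the fewest boundary
components. If $F$ were non-separating, then $M(\beta)$ would be
$S^1\times S^2$, and $F$ would be homologous, hence isotopic, to the
planar fibre [Th]. So $F$ separates. Since $F$ is
boundary-incompressible, no peripheral curve of another slope can be
homotoped off it. By Theorem \ref{wu}, $F$ therefore meets every closed
incompressible surface in $M$.

Let $W$ be one side of $F$, and let $E_1,\dots,E_r$ be the annuli making
up $W\cap\p M$. Compress $F\cup E_i$ in $W$ as far as possible, along
disjoint disks. The resulting components are disjoint from $F$ and have
fewer boundary curves than $F$. Apart from spheres they are
incompressible in $W$, hence in $M$. By the first paragraph they all
have genus $0$. As $F\cup E_i$ has positive genus, one of the disks has
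non-separating boundary in $F\cup E_i$.

Attach $2$-handles to $W$ along $E_1,\dots,E_r$ in turn. Let $W_i$ be
the manifold, and $F_i$ the partly capped copy of $F$, obtained after
$i$ steps. Suppose that $W_{i-1}$ is irreducible and $F_{i-1}$ is
incompressible in it, as is true for $i=1$. The disk just found
compresses $F_{i-1}\cup E_i$, because its boundary is still
non-separating. By Theorem \ref{handle}, $W_i$ is irreducible and $F_i$
is incompressible. Thus the closed surface $F_r\subset M(\beta)$ is
incompressible on one side. The same argument applies to the other
side, and this is a contradiction.
\end{proof}

Now let $\pM$ act without inversions on a tree $T$. Say that a properly
embedded surface $S\subset M$, possibly empty or disconnected, is
\emph{associated to $T$} if the regions into which its lifts cut the
universal cover $\widetilde M$ can be labelled equivariantly by vertices
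of $T$, with adjacent regions receiving adjacent vertices. Such surfaces
arise by pulling back the midpoints of edges under an equivariant map
$\widetilde M\to T$, which may be prescribed on $\p\widetilde M$.
Compressing an associated surface gives another one with the same
boundary. From a closed one we may also discard spheres and
boundary-parallel tori, with whatever they cut off. (See [CS] and
[CGLS, \S1.3].)

\begin{prop}\label{elliptic}
Suppose that $H$ fixes a vertex of $T$, and that $\mu$ fixes every edge
with an endpoint fixed by $H$. Then $\pM$ fixes a vertex.
\end{prop}

\begin{proof}
As $H$ fixes a vertex, there is a closed associated surface. Choose one,
$S$, minimizing first the sum of the squares of the genera of its
components, and then their number. Its components are essential. It
suffices to show that $S$ is empty, so suppose that it is not.

Cut $M$ along $S$, and let $W$ be the piece containing $\p M$. Theorem
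\ref{wu} gives an annulus from $\p M$ to $S$ with slope dual to $\mu$.
Remove its trivial circles of intersection with $S$ and cut it off at
the first remaining circle. It now lies in $W$ and ends on a component
$S_1$ of $S$. Let $R$ be a regular neighbourhood in $W$ of the union of
$\p M$, the annulus and $S_1$, and let $S_1'$ be its frontier. Since the
slope is dual to $\mu$, the filling $R(\mu)$ is a product
$S_1\times[0,1]$.

It follows that $W'=\overline{W-R}$ is homeomorphic to $W(\mu)$. The
latter has compressible boundary, because $S$ compresses in $M(\mu)$ but
not in $M$. The components of $\p W'$ other than $S_1'$ belong to $S$.
Hence $S_1'$ compresses in $W'$.

It also follows that $\pi_1(R)$ is generated by $\pi_1(S_1)$ and
conjugates of $\mu$. Let $\widetilde R$ be the lift of $R$ adjacent to
the boundary plane stabilized by $H$, and let $u$ be its label. The
image of $\pi_1(R)$ fixes $u$, so these conjugates of $\mu$ fix every
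edge at $u$. The group $\pi_1(S_1)$ fixes the label $u'$ on the far side
of a lift of $S_1$ in $\p\widetilde R$. Thus the whole stabilizer of
$\widetilde R$ fixes $u'$, and all regions across lifts of $S_1$ from
$\widetilde R$ are labelled $u'$. Relabel $\widetilde R$ by $u'$, and
extend equivariantly. This shows that $(S-S_1)\cup S_1'$ is associated
to $T$. It has the same complexity as $S$ but is compressible, contrary
to the choice of $S$.
\end{proof}

\begin{prop}\label{axis}
Suppose that $\mu$ fixes a line $A\subset T$ pointwise, and that a class
dual to $\mu$ translates $A$ by $\ell>0$. Then $\mu=\beta$ and
$\ell\geq3$. Moreover, for a suitable orientation of $A$, there are an
oriented edge $e$ and a relation
\begin{equation}\label{relation}
\prod_{i=1}^d h_i\beta^{\epsilon_i}h_i^{-1}=1,\qquad d\geq1,
\end{equation}
in $\pM$, where $e\subset h_iA$, and $\epsilon_i$ is $1$ or $-1$
according as the orientations of $e$ and $h_iA$ agree or not.
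\end{prop}

\begin{proof}
Map the boundary plane stabilized by $H$ onto $A$ by an $H$-equivariant
affine projection. We get an associated surface with $\ell$ boundary
curves of slope $\mu$. Compress it completely, and let $P$ be a
component with boundary. Distinct lifted boundary curves in one boundary
plane correspond to distinct edges, while each lift of $P$ corresponds
to a single edge. So $P$ is not a boundary-parallel annulus, and it is
essential. Hence $\mu=\beta$ and $P$ is planar. As $M$ is hyperbolic,
$3\leq|\p P|\leq\ell$.

Let $e$ be the edge corresponding to a lift of $P$. An orientation of
$e$ gives a transverse orientation of $P$, and so orients $P$. The
oriented boundary curves, suitably based, have product $1$ in
$\pi_1(P)$. Each lifts to a boundary plane that maps onto a line $h_iA$
containing $e$, and so represents $h_i\beta^{\pm1}h_i^{-1}$. The sign
records its transverse orientation in that plane, which is the direction
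of $e$ along $h_iA$.
\end{proof}

\section{Preliminary reductions}\label{reductions}

Choose $c\in H$ dual to $\beta$ with $\alpha=a\beta+\D c$; thus $a$ is
prime to $\D$. Let $w$ be the image of $c$ in $\Pi=\pi_1(M(\beta))$.
Killing both slopes gives the finite group
$$G=\G/\langle\!\langle\beta\rangle\!\rangle
   =\Pi/\langle\!\langle w^\D\rangle\!\rangle .$$

If $M(\beta)\cong L_p\#L_q$, we take $p\leq q$ and write
$\Pi=\langle x,y\mid x^p,y^q\rangle$. The group $\pM$ acts on the
Bass--Serre tree of this free product with no fixed vertex, and $\beta$
acts trivially. By Proposition \ref{elliptic}, $w$ fixes no vertex, and
by Proposition \ref{axis} its translation length is at least $3$. After
conjugating $H$ we therefore have
\begin{equation}\label{word}
w=x^{i_1}y^{j_1}\cdots x^{i_n}y^{j_n},\qquad n\geq2,
\end{equation}
with all syllables non-trivial.

Theorem \ref{main} follows from the first two propositions below, and
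Theorem \ref{sharp} from all three.

\begin{prop}\label{A}
If $M(\beta)\cong L_p\#L_q$ with $q\geq3$, then $\D=2$, $(p,q)=(2,3)$,
$\G$ has type {\rm O}, and $H_1(M)\cong\Z\oplus\Z/2$. Moreover the image
of $\beta$ in $\G$ lies in $C$, and we may take $w=(xy)^2$.
\end{prop}

\begin{prop}\label{B}
$M(\beta)$ is neither $S^1\times S^2$ nor $P^3\#P^3$.
\end{prop}

\begin{prop}\label{Cc}
$M(\beta)$ is not $L_2\#L_3$.
\end{prop}

\section{Proof of Proposition \ref{A}}\label{count}

Put $\xi=e^{\pi\sqrt{-1}/p}$, $\eta=e^{\pi\sqrt{-1}/q}$ and
$$X=\begin{pmatrix}\xi&1\\0&\xi^{-1}\end{pmatrix},\qquad
  Y=\begin{pmatrix}\eta&0\\s&\eta^{-1}\end{pmatrix}.$$
Then $X^p=Y^q=-I$, and $\tr XY$ is $s$ plus a constant. For $0<i<p$ and
$0<j<q$, the matrix $X^iY^j$ is linear in $s$, and the coefficient of
$s$ has zero second column and non-zero upper left entry. So
$\tau(s)=\tr w(X,Y)$ has degree $n$. Consider the equations
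\begin{equation}\label{roots}
\tau(s)=2\cos(\pi m/\D),\qquad 0<m<\D .
\end{equation}
By the Cayley--Hamilton theorem, each implies $w(X,Y)^\D=\pm I$. Thus
each root $s$ gives a representation $\sigma_s:G\to PSL_2(\C)$.

All roots are simple. Indeed, a multiple root $s_0$ would give a
representation of $G$ over $\C[\varepsilon]/(\varepsilon^2)$, by putting
$s=s_0+\varepsilon$. Then $XY=B_0+\varepsilon B_1$ would have some
finite order $r$, with $\tr B_1=1$. But taking traces in $(XY)^{r+1}=XY$
gives $(r+1)\tr B_1=\tr B_1$. The number of distinct roots of the
equations (\ref{roots}) is therefore
$$\nu=n(\D-1)\geq2 .$$

The image of $\sigma_s$ is finite. It is not cyclic, since $(0,1)^T$ is
an eigenvector of $Y$ but not of $X$. If it is dihedral, then $y$, of
order $q\geq3$, maps into the rotation subgroup, so $x$ and $xy$ map to
involutions. Then $p=2$ and $\tr XY=0$, which happens for at most one
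$s$. All other $\sigma_s$ are \emph{polyhedral}, with image $A_4$, $S_4$
or $A_5$. As there is at least one of these, $\G$ is not of type D.

A polyhedral representation kills the central subgroup $C$, and is
faithful on $\G/C$. Up to conjugacy, $A_4$ and $S_4$ each have one
embedding in $PSL_2(\C)$, and $A_5$ has two, which give different
rotation angles to every element of order $5$. Since $\tr Y\neq0$, the
conjugacy class of $\sigma_s$ determines $\tr XY$ if $p\geq3$, and
determines it up to sign if $p=2$.

\smallskip\noindent\textbf{Case 1.} $p\geq3$.
There are at least two non-conjugate polyhedral $\sigma_s$, so $\G$ has
type I. The rotation angles of $x$ and $y$ do not depend on $s$, so
neither has order $5$. Hence $p=q=3$. But then $H_1(M;\Z/3)$ has
dimension at least $2$, so $3$ divides $|H_1(\G)|$. This is impossible
in type I.

\smallskip\noindent\textbf{Case 2.} $p=2$.
Here $\nu\leq5$, and $\nu\leq3$ unless $\G$ has type I. If $n\D$ were
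odd we would have $\nu\geq6$. So $n\D$ is even, and the exponent sum of
$x$ maps $G$ onto $\Z/2$. Thus $\G$ has type O and $\nu\leq3$, which
gives $\D=2$ and $n\leq3$. A polyhedral $\sigma_s$ has image $S_4$ and
kernel $C$ in $\G$, so $\beta$ maps into $C$ and $q\in\{3,4\}$. If $q=4$
then $G$ maps onto $\Z/2\oplus\Z/2$, although $H_1(\G)$ is cyclic. So
$q=3$.

The torsion subgroup of $H_1(M)$ embeds in $H_1(M(\beta))\cong\Z/6$ and
in $H_1(\G)\cong\Z/2j$, so its order is at most $2$. By duality, the
image of $H$ in $H_1(M;\Z/2)$ has dimension $1$. If $H_1(M)$ were $\Z$,
then $\alpha$ and $\beta$ would map to $\pm2j$ and $\pm6$, and the basis
$(\alpha\pm\beta)/2$ of $H$ would map to even integers, a contradiction.
Hence $H_1(M)\cong\Z\oplus\Z/2$.

Finally, $H_1(M(\beta);\Z/2)$ has dimension $1$, so $\beta$ spans the
image of $H$ in the $2$-dimensional space $H_1(M;\Z/2)$. Thus $w$
vanishes in $H_1(\Pi;\Z/2)$, so $n$ is even and
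$w=xy^{\pm1}xy^{\pm1}$. The two signs agree, because $G$ does not map
onto $\Z/3$. Replacing $y$ by $y^{-1}$ if necessary, $w=(xy)^2$.
\qed

\section{The Culler--Shalen norm}\label{norm}

Take $\rho$ as in Theorem \ref{curve}, and put
$z_\gamma=\lambda_\gamma^2$. Let $v$ range over the valuations of $\F$
given by the points of the curve. For non-zero $\gamma\in H$ set
$Z_v(\gamma)=\max\{0,v(z_\gamma-1)\}$ and
$$\|\gamma\|=\deg z_\gamma=\sum_vZ_v(\gamma)
            =\tfrac12\sum_v|v(z_\gamma)| .$$
As $v(z_\gamma)$ is linear in $\gamma$, this defines a norm on $H$. It
is a multiple of the norm of [CGLS].

Fix $v$, with valuation ring $\mathcal O$ and uniformizer $t$. Then
$\pM$ acts without inversions on the tree $T_v$ of homothety classes of
$\mathcal O$-lattices in $\F^2$ [Se, Chapter II]. The edges at the class
of a lattice $\Lambda$ correspond to the lines in $\Lambda/t\Lambda$. A
line in $\F^2$ determines an end of $T_v$, and its reduction in
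$\Lambda/t\Lambda$ is the edge pointing towards that end.

Let $A$ be the line in $T_v$ joining the two eigenlines of $\rho(H)$,
and let $A_r$ be its neighbourhood of radius $r$. A non-zero
$\gamma\in H$ translates $A$ by $|v(z_\gamma)|$. If $v(z_\gamma)=0$, its
fixed set is exactly $A_r$ with $r=Z_v(\gamma)$. Since $\rho$ is
faithful and $\pM$ is not virtually solvable, $\pM$ neither preserves
$A$ nor fixes an end of $A$.

\begin{lemma}\label{jump}
If $Z_v(\mu)>Z_v(\gamma)$ for some non-zero $\gamma\in H$, then $H$
fixes $A$ pointwise and $\pM$ fixes a vertex of $T_v$.
\end{lemma}

\begin{proof}
Put $m=Z_v(\mu)>0$. Then $\mu$ fixes $A$ pointwise. If $H$ does not,
Proposition \ref{axis} gives $\mu=\beta$ and a relation
(\ref{relation}). Call its factors $b_i$. Let $\lambda$ be the
eigenvalue of $\rho(\beta)$ at the positive end of $A$, so that
$\pm\lambda\equiv1+\kappa t^m\pmod{t^{m+1}}$ with $\kappa\in\C^*$. Let
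the edge $e$ start at the lattice $\Lambda$, and let
$\bar e\subset\Lambda/t\Lambda$ be the corresponding line.

Since $e\subset h_iA$, the lattice $\Lambda$ has a basis of eigenvectors
of $\rho(b_i)$, one of which reduces into $\bar e$. By the rule for
$\epsilon_i$, its eigenvalue is $\lambda$, whichever sign occurs. So on
$\Lambda$ we have
$$\pm\rho(b_i)\equiv I+t^mU_i\pmod{t^{m+1}},$$
where $U_i$ acts on $\bar e$ as multiplication by $\kappa$. The relation
gives $\sum U_i=0$, whence $d\kappa=0$. This is absurd.

Thus $H$ fixes $A$ pointwise. Its fixed set lies in $A_r$, where
$r=Z_v(\gamma)$, while $\mu$ fixes $A_{r+1}$. Now apply Proposition
\ref{elliptic}.
\end{proof}

\begin{prop}\label{normal}
If the image of a non-zero class $\gamma\in H$ generates a normal
subgroup of $\pi_1(M(\mu))$, then $\|\mu\|\leq\|\gamma\|$.
\end{prop}

\begin{proof}
Otherwise $Z_v(\mu)>r=Z_v(\gamma)$ for some $v$, and Lemma \ref{jump}
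applies. Let $N$ be the normal closure of $\mu$ in $\pM$, and $B$ its
fixed set in $T_v$. The fixed set of the normal subgroup
$\langle\gamma\rangle N$ is $B'=B\cap A_r$. It is $\pM$-invariant, and
non-empty by the lemma. By invariance, $B'\subset gA_r$ for all
$g\in\pM$. A vertex adjacent to $B'$ therefore lies in every $gA_{r+1}$,
so it is fixed by every conjugate of $\mu$ and lies in $B$. Hence any
vertex of $A_r$ adjacent to $B'$ belongs to $B'$, and so $B'=A_r$. But
then $\pM$ preserves $A$, the only line in $A_r$.
\end{proof}

\begin{lemma}\label{lower}
Suppose that $\|\beta\|\leq\|\gamma\|$ for all non-zero $\gamma\in H$.
Then $\|\alpha\|>\|\beta\|$. If $\D\geq3$, then
$\|\alpha\|\geq\frac{\D+1}2\|\beta\|$.
\end{lemma}

\begin{proof}
If $\D\geq3$, choose $b\equiv-a\pmod\D$ with $|b|\leq(\D-1)/2$, which is
possible as $a$ is prime to $\D$. Then $\alpha+b\beta=\D\gamma$ with
$0\neq\gamma\in H$, and
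$$\D\|\beta\|\leq\D\|\gamma\|\leq\|\alpha\|+\tfrac{\D-1}2\|\beta\|.$$
If $\D=2$, put $\gamma_\pm=(\alpha\pm\beta)/2\in H$. For each $v$,
$$|v(z_{\gamma_+})|+|v(z_{\gamma_-})|
 =\max\{|v(z_\alpha)|,|v(z_\beta)|\}\leq|v(z_\alpha)|+|v(z_\beta)|.$$
At a pole of $z_\beta$ the inequality is strict, since $v(z_\alpha)\neq0$
there by Proposition \ref{axis}. Summing over $v$ gives
$2\|\beta\|\leq\|\gamma_+\|+\|\gamma_-\|<\|\alpha\|+\|\beta\|$.
\end{proof}

\section{Proof of Proposition \ref{B}}\label{cyclic}

Suppose that $\Pi$ is $\Z$ or $\Z/2*\Z/2$. In the first case $w\neq1$
and $G$ is cyclic. In the second, $w=(xy)^n$ with $n\geq2$ by
(\ref{word}), and $G$ is dihedral of order $2n\D$. In both cases the
image of $H$ in $G$ has order $\D$, and every power of $w$ generates a
normal subgroup of $\Pi$. By Proposition \ref{normal}, the hypothesis of
Lemma \ref{lower} holds.

The image of $H$ in $\G/C$ is cyclic, say of order $k$, and $k\leq5$.
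The image of $\beta$ is the $\D$-th power of a generator. Every subgroup
of $C$ is normal in $\G$, so Proposition \ref{normal} gives
$\|\alpha\|\leq\|\gamma\|$ for every non-zero $\gamma$ that maps into
$C$. We deduce two facts.

\smallskip
(i) \emph{$k$ does not divide $\D$.} Otherwise $\beta$ maps into $C$, so
$\|\alpha\|\leq\|\beta\|$, contrary to Lemma \ref{lower}.

\smallskip
(ii) \emph{If $\D\geq3$ is prime to $k$, then $\D<k$.} Choose $b$ with
$kb\equiv-a\pmod\D$ and $|b|\leq(\D-1)/2$, and write
$\alpha+kb\beta=\D\gamma$. Then $\D\gamma$ maps into $C$, and hence so
does $\gamma$. Therefore
$$\D\|\alpha\|\leq\D\|\gamma\|\leq\|\alpha\|+k\tfrac{\D-1}2\|\beta\|,$$
that is, $\|\alpha\|\leq\frac k2\|\beta\|$. Lemma \ref{lower} now gives
$\D+1\leq k$.

\smallskip
These facts exclude $k\leq2$. So $\G$ has type T, O or I, and $H_1(G)$
is cyclic. If $G$ were dihedral, $n\D$ would thus be odd and at least
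$9$. Then $G$ would have trivial centre and be a quotient of $\G/C$,
which has no element of order greater than $5$. Hence $G$ is cyclic, and
$\D$ divides $|H_1(\G)|$.

In type I, $\D$ is prime to $30$, contrary to (ii). In type T we have
$k=3$ and $\D$ is odd, contrary to (i) or (ii). In type O, if $\D$ is
odd then it is prime to $6$, again contrary to (ii). If $\D$ is even,
the image of $H$ in $H_1(\G)\cong\Z/2j$ has even order, so its image in
$S_4$ is generated by an odd permutation. Its image in the quotient
$S_3$ then has order $2$, so $\beta$ dies there. Thus the cyclic group
$G$ maps onto $S_3$, which is impossible.
\qed

\medskip
This completes the proof of Theorem \ref{main}.

\section{Proof of Proposition \ref{Cc}}\label{last}

Suppose that $M(\beta)\cong L_2\#L_3$. By Proposition \ref{A},
$w=(xy)^2$ and $\beta$ maps into $C$. So $\|\alpha\|\leq\|\beta\|$ by
Proposition \ref{normal}. By Lemma \ref{lower}, $\beta$ does not have
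minimal norm, so $Z_v(\beta)>Z_v(\gamma)$ for some $v$ and some non-zero
$\gamma\in H$. By Lemma \ref{jump}, $\pM$ fixes a vertex of $T_v$.

Fix an end of $A$. We claim that if $\pM$ fixes a vertex $u$, then it
fixes the edge at $u$ pointing towards this end. By induction it then
fixes the end, which is the desired contradiction.

Choose a basis of the lattice $u$, so that
$\rho(\pM)\subset SL_2(\mathcal O)$. Let $U$ be a traceless matrix with
the same eigenlines as $\rho(H)$, scaled to have entries in $\mathcal O$
and non-zero reduction $\bar U$ modulo $t$. The edge in question is an
eigenline of the non-scalar matrix $\bar U$. So it suffices to show that
$\pM$ fixes $\bar U$ under conjugation.

For $\delta\in H$ write $\rho(\delta)=a_\delta I+b_\delta U$ with
$a_\delta,b_\delta\in\mathcal O$. If $\pm\theta$ are the eigenvalues of
$U$, then $\lambda_\delta-\lambda_\delta^{-1}=\pm2\theta b_\delta$, so
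$Z_v(\delta)=v(\theta)+v(b_\delta)$. Hence $l=v(b_\beta)>v(b_\gamma)\geq0$.
Since $a_\beta^2=1+\theta^2b_\beta^2$, we have
$a_\beta\equiv\pm1\pmod{t^{2l}}$. It follows that every $h$ in the kernel
$N$ of $\pM\to\Pi$ satisfies
$$\pm\rho(h)\equiv I+t^l\phi(h)\pmod{t^{l+1}}$$
for some $\phi(h)\in M_2(\C)$. In particular $\Pi$ acts on $M_2(\C)$ by
conjugation. The map $\phi$ is an equivariant homomorphism to this
additive group, and $\phi(\beta)$ is a non-zero multiple of $\bar U$.

Let $g\in\pM$ map to $xy$. As $\gamma$ is a power of $g$ modulo $N$, the
matrices $\rho(g)$ and $\rho(\gamma)$ commute modulo $t^l$. Since
$v(b_\gamma)<l$, this shows that $xy$ fixes $\bar U$.

Now lift the connected sum sphere to the universal cover of $M(\beta)$.
Its lifts are the edges of the Bass--Serre tree, and are indexed by
$\Pi$. The lifts of the core of the filling are indexed by the cosets
$h\langle w\rangle$, and have meridians $h\beta h^{-1}$. The lift indexed
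by $\langle w\rangle$ has the same algebraic intersections with the
spheres as the axis of $xy$, which crosses the edges $(xy)^i$ in one
direction and the edges $(xy)^ix$ in the other. So, up to an overall
sign, the sphere indexed by $1$ has intersection number $+1$ with the
lifts indexed by $1$ and $xy$, intersection number $-1$ with those
indexed by $x$ and $x\cdot xy$, and $0$ with all others. The
corresponding signed sum of meridians bounds a punctured sphere, and so
vanishes in $H_1(N)$. Applying $\phi$ gives
$$0=(1-x)(1+xy)\cdot\bar U=2(\bar U-x\cdot\bar U).$$
Thus $\bar U$ is fixed by $x$ and by $xy$, which generate $\Pi$. This
proves the claim, and with it Proposition \ref{Cc} and Theorem
\ref{sharp}.
\qed

\vspace{8mm}
\noindent{\large\bf References}

{\small
\noindent[BMS] G. Baumslag, J. Morgan and P. Shalen, {\it Generalized
triangle groups}, Math. Proc. Cambridge Philos. Soc. {\bf 102} (1987),
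25--31.

\noindent[BCSZ] S. Boyer, M. Culler, P. Shalen and X. Zhang,
{\it Characteristic subsurfaces, character varieties and Dehn fillings},
Geom. Topol. {\bf 12} (2008), 233--297; arXiv:math/0611669.

\noindent[BGZ] S. Boyer, C. McA. Gordon and X. Zhang, {\it Reducible and
finite Dehn fillings}, J. London Math. Soc. {\bf 79} (2009), 72--84;
arXiv:0710.3786.

\noindent[BZ1] S. Boyer and X. Zhang, {\it Finite Dehn surgery on knots},
J. Amer. Math. Soc. {\bf 9} (1996), 1005--1050.

\noindent[BZ2] ---, {\it On Culler--Shalen seminorms and Dehn filling},
Ann. of Math. {\bf 148} (1998), 737--801.

\noindent[BZ3] ---, {\it A proof of the finite filling conjecture},
J. Diff. Geom. {\bf 59} (2001), 87--176.

\noindent[CCGLS] D. Cooper, M. Culler, H. Gillet, D. Long and P. Shalen,
{\it Plane curves associated to character varieties of $3$-manifolds},
Invent. Math. {\bf 118} (1994), 47--84.

\noindent[CGLS] M. Culler, C. McA. Gordon, J. Luecke and P. Shalen,
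{\it Dehn surgery on knots}, Ann. of Math. {\bf 125} (1987), 237--300.

\noindent[CS] M. Culler and P. Shalen, {\it Varieties of group
representations and splittings of $3$-manifolds}, Ann. of Math.
{\bf 117} (1983), 109--146.

\noindent[Go] C. McA. Gordon, {\it Dehn filling: a survey}, Knot Theory,
Banach Center Publ. {\bf 42}, Warsaw, 1998.

\noindent[HMT] J. Howie, V. Metaftsis and R. Thomas, {\it Finite
generalized triangle groups}, Trans. Amer. Math. Soc. {\bf 347} (1995),
3613--3623.

\noindent[Ja] W. Jaco, {\it Adding a $2$-handle to a $3$-manifold: an
application to property $R$}, Proc. Amer. Math. Soc. {\bf 92} (1984),
288--292.

\noindent[Le] R. Lee, {\it Semicharacteristic classes}, Topology
{\bf 12} (1973), 183--199.

\noindent[Mi] J. Milnor, {\it Groups which act on $S^n$ without fixed
points}, Amer. J. Math. {\bf 79} (1957), 623--630.

\noindent[Se] J.-P. Serre, {\it Trees}, Springer, 1980.

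\noindent[Th] W. Thurston, {\it A norm for the homology of
$3$-manifolds}, Mem. Amer. Math. Soc. {\bf 59} (1986), no. 339, 99--130.

\noindent[Wu] Y.-Q. Wu, {\it Incompressibility of surfaces in surgered
$3$-manifolds}, Topology {\bf 31} (1992), 271--279.
}

\end{document}
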